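\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[The distribution of $H_8$-extensions]{A short proof of the Alberts--Klys theorem on $H_8$-extensions of quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberts and Klys showed that the number of unramified quaternion extensions of $\Q(\sqrt d)$ that are normal over $\Q$, divided by $3^{\omega(d)}$, has the moments of a point mass. We give a short proof of this theorem and of its weighted form, with the same error term. One argument covers both signs of $d$ and all classes modulo $8$. The cancellation comes from varying a single prime factor of $d$, and the combinatorics reduces to Kraft's inequality.
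\end{abstract}

\maketitle

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} predict the average number of unramified extensions of a quadratic field with a given abelian Galois group of odd order. The same average can be considered for non-abelian groups. Bhargava \cite{Bh} determined it in several cases involving $A_n$ and $S_n$, and Wood \cite{Wo} made a general conjecture, under which it is often infinite. Alberts \cite{Al} proved that it is infinite for the quaternion group $H_8$. For this group the count must therefore be normalized.

Let $K$ be the quadratic field of discriminant $d$. Call $L/K$ an \emph{$H_8$-extension} if $L$ is normal over $\Q$ and $\Gal(L/K)\cong H_8$. Let $f(d)$ be the number of $H_8$-extensions of $K$ unramified at every place, finite or infinite. For each of them $\Gal(L/\Q)$ is the central product of $D_4$ and $C_4$, denoted $H_8\rtimes C_2$ in \cite{AK}.

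Write $\mathcal D_X^\pm$ for the set of discriminants of quadratic fields with $0<\pm d<X$, and $\mathbf E^\pm$ for the limit as $X\to\infty$ of the average over $\mathcal D_X^\pm$. Let $\omega(d)$ be the number of primes dividing $d$, and put
\[
\gamma_-=\frac1{32},\qquad \gamma_+=\frac1{192}.
\]
Our purpose is to give a simpler proof of the following result \cite[Theorem 3]{AK}.

\begin{thm}[Alberts--Klys]\label{thm:main}
For every integer $k\ge1$,
\[
\mathbf E^\pm\left(\bigl(f(d)/3^{\omega(d)}\bigr)^k\right)=\gamma_\pm^k .
\]
The distribution of $f(d)/3^{\omega(d)}$ on $\mathcal D_X^\pm$ converges to the point mass at $\gamma_\pm$. Both statements remain true if $d$ is restricted to be odd.
\end{thm}

As in \cite{AK}, this has a consequence for the maximal unramified extension $K^{un}$.

\begin{cor}\label{cor:density}
For any finite group $\Gamma$, such as $H_8^m$, the quadratic fields with $\Gal(K^{un}/K)\cong\Gamma$ have density $0$.
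\end{cor}

We obtain Theorem \ref{thm:main} from a weighted asymptotic formula. Let $\mathcal D^\pm_{X,r,q}$ consist of the $d\in\mathcal D_X^\pm$ with $d\equiv r\bmod q$.

\begin{thm}\label{thm:weighted}
Fix an integer $k\ge1$, real numbers $a,\epsilon>0$, and $(r,q)\in\{(1,4),(4,8),(0,8)\}$. Then
\[
\sum_{d\in\mathcal D^\pm_{X,r,q}}\bigl(a^{\omega(d)}f(d)\bigr)^k
=\gamma_\pm^k\sum_{d\in\mathcal D^\pm_{X,r,q}}(3a)^{k\omega(d)}
+O\left(X(\log X)^{(3a)^k-a^k-1+\epsilon}\right).
\]
\end{thm}

For $a\ge1/3$ this is \cite[Theorem 6]{AK}. For even $d$ the main term printed there has an extra factor $a^{-k}$. That factor corresponds to leaving the prime $2$ out of the weight $a^{\omega(d)}$, as the computations in the appendix of \cite{AK} do. Alberts and Klys also deduce a count of surjections onto $H_8^k$ from the case $a=1$; we do not revisit that deduction.

The proof in \cite{AK} follows the method of Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}. The $k$th moment becomes a character sum in $6^k$ variables, each of which is confined to a short interval. Several families of intervals are discarded, and the largest ``unlinked'' sets of variables are classified by an induction with many cases. The constant is then evaluated separately in six cases, according to the sign of $d$ and the power of $2$ dividing it. Klys \cite{Kl} extended the result to central extensions of $\F_2^n$ by $\F_2$. He studies unlinked sets through bilinear forms in characteristic $2$, and again relies on the estimates of \cite{FK}.

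We start from the same character sum and make three changes.
\begin{enumerate}
\item The main term is removed for each $d$ separately, before averaging. It is the $k$th power of an elementary count (Lemma \ref{lem:diag}), so the constant has to be computed only for $k=1$.
\item All cancellation comes from varying one prime, the largest linked prime factor of $d$ (Proposition \ref{prop:linked}). No dissection of $6^k$ variables is needed.
\item The largest unlinked sets are found by packing disjoint boxes into $\{1,2,3\}^k$ (Proposition \ref{prop:unlinked}).
\end{enumerate}
Apart from quadratic reciprocity and genus theory, we quote only Lemmermeyer's description of $H_8$-extensions \cite{Le}, the Siegel--Walfisz theorem, Mertens' estimates, and an elementary upper bound for multiplicative functions. No result of \cite{AK}, \cite{FK} or \cite{Kl} is assumed.

Several ideas are borrowed. The formula for $f$ appears in \cite{Al,AK}. The notion of linking, the cutoff $\exp((\log X)^\eta)$, and the combination of Siegel--Walfisz with a bilinear estimate come from \cite{HB,FK}. Kane \cite{Ka} treated similar sums by varying individual primes rather than their products. Lemma \ref{lem:T} uses the usual H\"older argument for bilinear character sums; compare \cite[\S21]{FI}. The statement of Proposition \ref{prop:unlinked} is \cite[Proposition 16]{AK}, and the packing in our proof of it is the familiar argument for Kraft's inequality \cite{Kr}.

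\section{Counting extensions}

The letters $p$ and $\ell$ denote primes, and $v_\ell$ is the $\ell$-adic valuation. Write $d=\prod_{p\mid d}p^*$ as a product of prime discriminants. Thus $p^*=\Leg{-1}{p}p$ for odd $p$, and $2^*\in\{-4,8,-8\}$. Let $\omega_+(d)$ be the number of $p\mid d$ with $p^*>0$. We use quadratic reciprocity for the Kronecker symbol in the forms
\begin{equation}\label{eq:qr}
\Leg{p^*}{\ell}=\Leg{\ell}{p},\qquad
\Leg{D}{|D'|}\Leg{D'}{|D|}=\begin{cases}-1&\text{if }D,D'<0,\\ 1&\text{otherwise,}\end{cases}
\end{equation}
where $p$ is odd, $\ell\ne p$, and $D,D'$ are coprime fundamental discriminants.

A \emph{factorization} of $d$ is an ordered triple $(d_1,d_2,d_3)$ of pairwise coprime fundamental discriminants, none equal to $1$, with product $d$. Equivalently, it is a surjection from the set of primes dividing $d$ onto $\{1,2,3\}$. It is an \emph{$H_8$-factorization} if $\Leg{d/d_j}{p}=1$ for all $j$ and all $p\mid d_j$. The following is proved in \cite[\S2]{Le}; see Propositions 4--6 and Theorem 1 there.

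\begin{thm}[Lemmermeyer]\label{thm:lem}
Let $L/K$ be an $H_8$-extension unramified at all finite primes. Then $\Gal(L/\Q)$ is the central product of $D_4$ and $C_4$, and the subfield of $L$ of degree $4$ over $K$ is $E=\Q(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3})$ for an $H_8$-factorization of $d$.

Conversely, every $H_8$-factorization has at most one negative factor and arises from such an extension $E(\sqrt\mu)$. The extensions from which it arises are exactly the fields $E(\sqrt{D\mu})$, where $D$ is a product of some of the prime discriminants $p^*$ of $d$.
\end{thm}

Summing over all factorizations of $d$, define
\begin{equation}\label{eq:F}
F(d)=\sum_{(d_1,d_2,d_3)}\ \prod_{j=1}^3\prod_{p\mid d_j}\left(1+\Leg{d/d_j}{p}\right).
\end{equation}

\begin{prop}\label{prop:count}
We always have $0\le f(d)\le F(d)/48$. If $d<0$ then $f(d)=F(d)/48$. If $d>0$ and $\omega_+(d)<\omega(d)$ then $f(d)=F(d)/96$.
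\end{prop}

\begin{proof}
There are $2^{-\omega(d)}F(d)$ $H_8$-factorizations. The field $E$ determines the $d_j$ up to order, since among the discriminants of its quadratic subfields they are those with minimal sets of prime divisors. The field $E(\sqrt{D\mu})$ depends exactly on the class of $D$ modulo $d_1,d_2,d_3$ and squares, so each $E$ gives $2^{\omega(d)-3}$ extensions. Hence $F(d)/48$ extensions are unramified at the finite primes. For $d<0$ there is no further condition.

For $d>0$ all $d_j$ are positive, so $E$ is totally real. As $E(\sqrt\mu)$ is normal over $\Q$, the element $\mu$ is totally positive or totally negative. If some $p^*$ is negative, then exactly half of the classes $D$ make $D\mu$ totally positive.
\end{proof}

Now fix $k\ge1$ and let $Q=\{1,2,3\}^k$. For $c,c'\in Q$, let $\delta(c,c')\in\F_2^k$ be the vector with a $1$ in exactly the positions where $c$ and $c'$ differ. A \emph{labelling} of $d$ assigns to each $p\mid d$ a label
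\[
(c_p,s_p)\in Q\times\F_2^k
\]
in such a way that, in each of the $k$ positions, the $c_p$ take all three values. The $c_p$ thus encode $k$ factorizations of $d$. The $i$th entry of $s_p$ records whether we choose the $1$ or the symbol at $p$ when multiplying out the $i$th copy of \eqref{eq:F}. It follows that $F(d)^k$ is the sum, over all labellings of $d$, of the signs
\begin{equation}\label{eq:sigma}
\sigma=\prod_{p\mid d}\ \prod_{\ell\mid d,\ \ell\ne p}\Leg{\ell^*}{p}^{s_p\cdot\delta(c_p,c_\ell)} .
\end{equation}

Call a labelling \emph{diagonal} if there is an $s\in\F_2^k$ with $s_\ell=v_\ell(d)s$ for all $\ell\mid d$. Let $M(d)$ be twice the number of factorizations of $d$ with at most one negative factor.

\begin{lem}\label{lem:diag}
The sum of $\sigma$ over the diagonal labellings of $d$ is $M(d)^k$.
\end{lem}

\begin{proof}
If $d$ has a labelling then it has an odd prime factor, so a diagonal labelling determines $s$. The sum therefore splits over the $k$ positions, and is the $k$th power of
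\[
\sum_{(d_1,d_2,d_3)}\left(1+\prod_{j=1}^3\Leg{d/d_j}{|d_j|}\right).
\]
By \eqref{eq:qr} the product is $(-1)^{\binom\nu2}$, where $\nu$ is the number of negative $d_j$. This is $1$ for $\nu=0,1$ and $-1$ for $\nu=2,3$.
\end{proof}

To treat the other labellings we look at how $\sigma$ depends on one odd prime $p\mid d$. Since $\ell^*=\pm\ell^{v_\ell(d)}$, reciprocity shows that the factors of \eqref{eq:sigma} involving $p$ have product
\begin{equation}\label{eq:onep}
\prod_{\ell\mid d,\ \ell\ne p}\Leg{\ell^*}{p}^{s_p\cdot\delta(c_p,c_\ell)}\Leg{\ell}{p}^{s_\ell\cdot\delta(c_p,c_\ell)}=\Leg mp .
\end{equation}
Here $m$ has sign $\prod_{\ell\ne p}(\sgn\ell^*)^{s_p\cdot\delta(c_p,c_\ell)}$, and $|m|$ is the product of the primes $\ell\mid d$ for which
\begin{equation}\label{eq:link}
\bigl(v_\ell(d)s_p+s_\ell\bigr)\cdot\delta(c_p,c_\ell)=1 .
\end{equation}
We call the odd prime $p$ \emph{linked} if \eqref{eq:link} holds for some $\ell\mid d$, that is, if $|m|>1$. A diagonal labelling has no linked primes.

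\section{Bounding the linked terms}

Let $X$ be large, fix $0<\eta<1$ and $\kappa>0$, and put
\[
\LL=\log X,\qquad z=\exp(\LL^\eta).
\]
Implied constants may depend on $k,\kappa,\eta,\epsilon$ and the exponent $A$ below. In this section $m$ and $m'$ denote squarefree integers, of either sign, other than $\pm1$. Then $\chi_m=\Leg{4m}{\cdot}$ is a non-principal character modulo $4|m|$. Set
\[
S_m(y)=\sum_{p\le y}\chi_m(p),\qquad T(m,N)=\max_{0\le y\le N}|S_m(y)| .
\]
The Siegel--Walfisz theorem \cite[\S11.3]{MV} gives, for any fixed $B>0$,
\begin{equation}\label{eq:SW}
T(m,N)\ll_B N(\log N)^{-B}\qquad\text{if }|m|\le(\log N)^B .
\end{equation}
On average over $m$, the restriction on its size can be dropped.

\begin{lem}\label{lem:T}
Fix $A\ge1$. For $2\le R\le X$ and $z\le N\le X$ we have
\[
\sum_{|m|\le R}T(m,N)\ll RN\LL^{-A}.
\]
\end{lem}

\begin{proof}
For $R\le\LL^{4A+2}$ this follows from \eqref{eq:SW}, since $\log N\ge\LL^\eta$. Otherwise let $h$ be the least positive integer with $N^h\ge R^3$. Then $h\ll\LL$, and either $h=1$ or $R^3>N^{h/2}$. Hence
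\[
R^{1/(2h)}\ge\min(R^{1/2},N^{1/12})\gg\LL^{2A+1}.
\]

Fix $y\le N$. We have $|S_m(y)|^h=\alpha_m\sum_{n\le N^h}b_n\chi_m(n)$, where $\alpha_m=\pm1$ and the coefficients $0\le b_n\le h!$ do not depend on $m$. For $m\ne m'$ the character $\chi_m\chi_{m'}$ is non-principal modulo $4|mm'|$, so its partial sums have absolute value at most $4|mm'|$. Cauchy--Schwarz in $n$ gives
\begin{align*}
\sum_{|m|\le R}|S_m(y)|^h
&\le h!\,N^{h/2}\Biggl(\sum_{n\le N^h}\Bigl|\sum_{|m|\le R}\alpha_m\chi_m(n)\Bigr|^2\Biggr)^{1/2}\\
&\le h!\,N^{h/2}\bigl(2RN^h+16R^4\bigr)^{1/2}\le5h^hR^{1/2}N^h .
\end{align*}
By H\"older's inequality, $\sum_{|m|\le R}|S_m(y)|\le10hR^{1-1/(2h)}N\ll RN\LL^{-2A}$. The lemma follows on taking $J=\lceil\LL^A\rceil$ in the inequality
\[
T(m,N)\le N/J+1+\sum_{j=1}^J|S_m(jN/J)| .\qedhere
\]
\end{proof}

Call a set $\mathcal F$ of fundamental discriminants \emph{stable} if $dp'/p\in\mathcal F$ whenever $d\in\mathcal F$ and $p,p'$ are odd primes with $p\mid d$, $p'\nmid d$ and $p'\equiv p\bmod4$. Each of the six families in Theorem \ref{thm:weighted}, without the bound $|d|<X$, is stable. So is the subset of such a family on which $\omega_+(d)=\omega(d)$.

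\begin{prop}\label{prop:linked}
Let $\mathcal F$ be stable. The sum of $\kappa^{\omega(d)}\sigma$, over all $d\in\mathcal F$ with $|d|<X$ and all labellings of $d$ that have a linked prime greater than $z$, is $O(X/\LL)$.
\end{prop}

\begin{proof}
In each term let $p$ be the largest linked prime, and write $d=ep^*$. Group together the terms that have the same $e$, the same labels on the primes dividing $e$, the same label on $p$, and the same class of $p$ modulo $4$.

These data determine the integer $m\mid e$ in \eqref{eq:onep}. By \eqref{eq:link} they also determine which primes dividing $e$ are linked. Let $y$ be the maximum of these primes and $z$. Since $\mathcal F$ is stable, the terms of a nonempty group correspond exactly to the primes $p\nmid e$ in the given class modulo $4$ with
\[
y<p<X/|e| .
\]
Within the group, $\sigma$ is a fixed sign times $\Leg mp$. Detecting the class of $p$ by $\frac12\bigl(1\pm\Leg{-1}{p}\bigr)$, we find that the sum of $\sigma$ over the group has absolute value at most
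\[
T(m,X/|e|)+T(-m,X/|e|)+\omega(e).
\]
There are $O(6^{k\omega(n)})$ groups with $|e|=n$, and none unless $n\le X/z$. With $B=6^k\kappa$, the whole sum is therefore
\begin{equation}\label{eq:groups}
\ll\LL\sum_{n\le X/z}B^{\omega(n)}+\sum_{n\le X/z}\sum_{m\mid n}B^{\omega(n)}T(m,X/n).
\end{equation}

For fixed $b>0$ we have $\sum_{n\le X}b^{\omega(n)}/n\le\prod_{p\le X}\bigl(1+\frac b{p-1}\bigr)\ll\LL^b$. So the first term of \eqref{eq:groups} is $\ll X\LL^{B+1}/z\ll X/\LL$. By Cauchy--Schwarz and the trivial bound $T(m,X/n)\le X/n$, the square of the second term is
\[
\ll X\LL^{2B^2}\sum_{n\le X/z}\sum_{m\mid n}T(m,X/n).
\]
Write $n=|m|n'$, and split this sum according to $n'$ and the power $R$ of $2$ with $R/2<|m|\le R$. In a nonempty piece, $N=2X/(Rn')$ satisfies $z\le X/n\le N\le X$. Lemma \ref{lem:T} bounds that piece by $O(X\LL^{-A}/n')$, so the double sum is $O(X\LL^{2-A})$. Now take $A=2B^2+4$.
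\end{proof}

\section{The largest unlinked sets}

It remains to show that few non-diagonal labellings escape Proposition \ref{prop:linked}. Call a set $I\subseteq Q\times\F_2^k$ \emph{unlinked} if
\begin{equation}\label{eq:unlinked}
(s+s')\cdot\delta(c,c')=0\qquad\text{for all }(c,s),(c',s')\in I .
\end{equation}

\begin{prop}\label{prop:unlinked}
An unlinked set $I$ has at most $3^k$ elements. If it has $3^k$ elements, then $I=Q\times\{s\}$ for some $s\in\F_2^k$.
\end{prop}

\begin{proof}
Let $C$ be the projection of $I$ to $Q$. Call a position $i$ a \emph{fork} of $c\in C$ if some $c'\in C$ differs from $c$ for the first time at $i$. Let $n(c)$ be the number of positions that are not forks of $c$.

Choose one such $c'$ for each fork of $c$. The vectors $\delta(c,c')$ have distinct leading positions, so they are linearly independent. By \eqref{eq:unlinked}, at most $2^{n(c)}$ vectors $s$ satisfy $(c,s)\in I$.

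Next attach to $c$ the box of the $3^{n(c)}$ points of $Q$ that agree with $c$ at all its forks. These boxes are disjoint, because the first position at which two elements of $C$ differ is a fork of both. Thus
\[
|I|\le\sum_{c\in C}2^{n(c)}\le\sum_{c\in C}3^{n(c)}\le3^k .
\]

If equality holds, then every $n(c)$ is $0$ and $C=Q$. Take $(c,s),(c',s')\in I$ with $c$ and $c'$ differing only at position $i$, and take any $t\in\F_2^k$ with $t_i=1$. Using the third value at position $i$, we can find $c''\in Q=C$ with $\delta(c,c'')=\delta(c',c'')=t$. Adding the two resulting cases of \eqref{eq:unlinked} gives $(s+s')\cdot t=0$. Such vectors $t$ span $\F_2^k$, so $s=s'$. Changing one position at a time shows that $s$ is constant on $I$.
\end{proof}

\begin{cor}\label{cor:few}
In a non-diagonal labelling, the odd primes that are not linked carry at most $3^k-1$ different labels.
\end{cor}

\begin{proof}
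Their labels form an unlinked set $I$. If $|I|\ge3^k$, then $I=Q\times\{s\}$. Since \eqref{eq:link} fails for each of these primes, we get $(v_\ell(d)s+s_\ell)\cdot\delta(c,c_\ell)=0$ for all $c\in Q$ and all $\ell\mid d$, including $\ell=2$ when $d$ is even. As $c$ varies, $\delta(c,c_\ell)$ takes every value in $\F_2^k$. Hence $s_\ell=v_\ell(d)s$ for all $\ell\mid d$, and the labelling is diagonal.
\end{proof}

\section{Evaluating the moments}

We need a standard upper bound \cite[Corollary 2.15]{MV}: if $0\le g(p)\le B$ for all $p$, then
\begin{equation}\label{eq:mult}
\sum_{n\le X}\prod_{p\mid n}g(p)\ll_B\frac X{\log X}\exp\Biggl(\sum_{p\le X}\frac{g(p)}p\Biggr).
\end{equation}
We use it with Mertens' estimate, by which the sum of $1/p$ over the primes $p\le x$ in either odd class modulo $4$ is $\frac12\log\log x+O(1)$. Put
\[
\mathcal E=X\LL^{(3^k-1)\kappa-1+\epsilon}.
\]
For $\kappa=a^k$ this is the error term of Theorem \ref{thm:weighted}.

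\begin{prop}\label{prop:FM}
For every stable set $\mathcal F$,
\[
\sum_{d\in\mathcal F,\ |d|<X}\kappa^{\omega(d)}\bigl(F(d)^k-M(d)^k\bigr)\ll\mathcal E .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:diag}, the left side is the sum of $\kappa^{\omega(d)}\sigma$ over the non-diagonal labellings. These include all labellings with a linked prime greater than $z$, which contribute $O(X/\LL)$ by Proposition \ref{prop:linked}.

In each remaining labelling, Corollary \ref{cor:few} puts the labels of all primes greater than $z$ in a set of size $3^k-1$. There are $O(1)$ such sets. Apply \eqref{eq:mult} with $g(p)=6^k\kappa$ for $p\le z$ and $g(p)=(3^k-1)\kappa$ for $p>z$. It shows that these labellings contribute
\[
\ll X\LL^{(3^k-1)\kappa-1+6^k\kappa\eta}.
\]
Choose $\eta$ with $6^k\kappa\eta\le\epsilon$.
\end{proof}

The constants come from the next count. Put $\beta_-=3/2$ and $\beta_+=1/2$.

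\begin{lem}\label{lem:M}
For $\pm d>0$ we have $M(d)=\beta_\pm3^{\omega(d)}+O\bigl(3^{\omega_+(d)}+2^{\omega(d)}\bigr)$.
\end{lem}

\begin{proof}
Allow factors $d_j=1$. This adds at most $3\cdot2^{\omega(d)}$ triples and brings their number to $3^{\omega(d)}$. Let $t_1,t_2,t_3$ be signs with product $\sgn d$. The condition that $\sgn d_j=t_j$ for all $j$ has indicator function $\frac14\bigl(1+\sum_jt_j\sgn d_j\bigr)$. For each $j$, the sum of $\sgn d_j$ over all triples is $\prod_{p\mid d}(2+\sgn p^*)=3^{\omega_+(d)}$. So each of the four sign patterns occurs $\frac143^{\omega(d)}+O(3^{\omega_+(d)})$ times. Three patterns have at most one negative sign when $d<0$, and one does when $d>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Take $\kappa=a^k$. Since $M(d)\le2\cdot3^{\omega(d)}$, Lemma \ref{lem:M} gives
\[
\kappa^{\omega(d)}M(d)^k=\beta_\pm^k(3a)^{k\omega(d)}+O(W(d)),\qquad
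W(d)=(3^{k-1}\kappa)^{\omega(d)}\bigl(3^{\omega_+(d)}+2^{\omega(d)}\bigr).
\]
Apply \eqref{eq:mult} to the two parts of $W$. For the first take $g(p)=3^{k-1}\kappa$ if $p\equiv3\bmod4$ and $g(p)=3^k\kappa$ otherwise. For the second take $g(p)=2\cdot3^{k-1}\kappa$. As $2\cdot3^{k-1}\le3^k-1$, we obtain
\[
\sum_{|d|<X}W(d)\ll X\LL^{2\cdot3^{k-1}\kappa-1}\ll\mathcal E .
\]
Together with Proposition \ref{prop:FM}, this shows that for every stable set $\mathcal F$ of discriminants of sign $\pm$,
\begin{equation}\label{eq:Fmoment}
\sum_{d\in\mathcal F,\ |d|<X}\bigl(a^{\omega(d)}F(d)\bigr)^k
=\beta_\pm^k\sum_{d\in\mathcal F,\ |d|<X}(3a)^{k\omega(d)}+O(\mathcal E).
\end{equation}

Let $\mathcal F$ be the family in the theorem. For negative discriminants we are done by Proposition \ref{prop:count}, because $\beta_-/48=1/32$.

For positive discriminants, first apply \eqref{eq:Fmoment} to the stable subset of $\mathcal F$ on which $\omega_+(d)=\omega(d)$. There $(3a)^{k\omega(d)}\le W(d)$, so the sum of $(a^{\omega(d)}F(d))^k$ over this subset is $O(\mathcal E)$. By Proposition \ref{prop:count}, we may therefore replace $f$ by $F/96$ on all of $\mathcal F$ at a cost of $O(\mathcal E)$. The theorem now follows from \eqref{eq:Fmoment}, because $\beta_+/96=1/192$.
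\end{proof}

\section{The main theorem and its corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $a=1/3$ and $\epsilon<3^{-k}$ in Theorem \ref{thm:weighted}. This gives
\[
\sum_{d\in\mathcal D^\pm_{X,r,q}}\bigl(f(d)/3^{\omega(d)}\bigr)^k
=\gamma_\pm^k\,|\mathcal D^\pm_{X,r,q}|+o(X).
\]
Since $|\mathcal D^\pm_{X,r,q}|\gg X$, the $k$th moment tends to $\gamma_\pm^k$ on each of the three classes, and hence on their union. The class $(1,4)$ consists of the odd discriminants. By the cases $k=1$ and $k=2$, the mean of $(f(d)/3^{\omega(d)}-\gamma_\pm)^2$ tends to $0$. Chebyshev's inequality then gives convergence to the point mass.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
If $\Gal(K^{un}/K)\cong\Gamma$, then $f(d)$ is at most the number of subgroups of $\Gamma$. By Theorem \ref{thm:main}, $f(d)\ge\frac12\gamma_\pm3^{\omega(d)}$ outside a set of density $0$. For the other $d$ in question, $\omega(d)$ is therefore bounded in terms of $\Gamma$, and such discriminants also have density $0$.
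\end{proof}

\end{document}
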